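\documentclass[11pt, letterpaper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cE}{\check{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\KK}{\mathbf{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\init}{in}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Semistability Does Not Localize]{Semistability Does Not Localize, and Lim-Stable Surfaces Have Multiplicity at Most Fourteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

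\begin{abstract}
We use antinef closures to compute Mumford's flat multiplicities for cones over curves of large degree. It follows that semistability of local rings does not localize, that the optimal bound on the multiplicity of a lim-stable Cohen--Macaulay surface singularity is fourteen, and that Lech--Mumford constants can be transcendental.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring, and write $\mult(I)$ for the Hilbert--Samuel multiplicity of an $\m$-primary ideal $I$. The Lech--Mumford constant of $R$ and the flat multiplicities of $R$ are
\[
c(R) = \sup_{\sqrt{I} = \m} \frac{\mult(I)}{(\dim R)! \, \ell(R/I)}
\qquad \text{and} \qquad
c_n(R) = c(R[[T_1, \ldots, T_n]]).
\]
They are unchanged by completion, and $c(R) \geq c_1(R) \geq c_2(R) \geq \cdots \geq 1$ (see \cite{Mum77, MS25}). Mumford called $R$ \emph{semistable} if $c_1(R) = 1$. He proved that the local rings at the closed points of an asymptotically Chow semistable variety have this property \cite[Proposition 3.12]{Mum77}. Ma and Smirnov call $R$ \emph{lim-stable} if $\lim_n c_n(R) = 1$. They introduced this weaker condition because it behaves well under localization, and the introduction of \cite{MS25} leaves the following open:

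\begin{question*}
Is every localization of a semistable local ring semistable?
\end{question*}

\noindent
The two conditions agree in dimension at most one \cite{MS25}. In dimension two, a semistable ring has multiplicity at most $6$, and candidates were listed by Mumford and by Shah \cite{Sha81}. For lim-stable Cohen--Macaulay rings of dimension two, the best bound known to us is $16$, proved in \cite{MS25}. We answer the question negatively and find the optimal bound. Let $V_e$ be the local ring at the vertex of the cone over the complex rational normal curve of degree $e$.

\begin{theorem}
\label{answer}
\begin{enumerate}[(a.)]
\item The ring $V_e[T]_{(\m,T)}$ is semistable if and only if $e \leq 9$. For $e = 7, 8, 9$, its localization at the prime generated by $\m$ is not semistable.
\item The ring $V_e$ is lim-stable if and only if $e \leq 14$. In that case $c_n(V_e) = 1$ for $n \gg 0$.
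\item Every lim-stable Cohen--Macaulay local ring of dimension two has multiplicity $e \leq 14$. If it is Gorenstein, or if its embedding dimension is at most $e$, then $e \leq 6$. Both bounds are attained.
\end{enumerate}
\end{theorem}

This comes from an exact formula. Suppose $R$ is the local ring at a closed point of a normal complex surface. We say that $R$ has \emph{type} $(\gamma, e)$ if it has a resolution whose exceptional set is a single smooth curve of genus $\gamma$ and self-intersection $-e$, with $e \geq 2\gamma + 1$. Thus $V_e$ has type $(0,e)$, and a simple elliptic singularity of degree $e \geq 3$ has type $(1,e)$. A \emph{test function} is a nonzero convex function $g \colon [0,\infty) \to [0,\infty)$ which vanishes for large arguments. Such a function is nonincreasing. Put
\[
\Lambda_n(\gamma, e) = \sup_g \frac{e \int_0^\infty z\, g(z)^n \, dz}{g(0)^n + \sum_{k \geq 1} (ek + 1 - \gamma)\, g(k)^n},
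\]
where $g$ ranges over the test functions.

\begin{theorem}
\label{formula}
If $R$ has type $(\gamma,e)$, then $c_n(R) = \Lambda_n(\gamma,e)$ for every $n \geq 1$.
\end{theorem}

For $n = 1$ this recovers known facts, such as the semistability of $V_e$ for $e \leq 6$ \cite{MS25}. For $n = 2$ it is an eigenvalue problem, which can be solved when $\gamma = 1$. Let $\KK(r)$ and $\EE(r)$ be the integrals over $0 \leq \theta \leq \pi/2$ of $(1 - r^2\sin^2\theta)^{-1/2}$ and $(1 - r^2\sin^2\theta)^{1/2}$, respectively.

\begin{theorem}
\label{transcendental}
Suppose $R$ is a simple elliptic singularity of degree $e \geq 7$. Then the equation
\begin{equation}
\label{root}
\frac{\EE(r)}{\KK(r)} = 1 + r - \frac{2(1 + 4r + r^2)}{e}
\end{equation}
has a unique solution with $0 < r < 1$, and $c(R[[T_1,T_2]]) = (r + 4 + r^{-1})/6$. This number is transcendental.
\end{theorem}

In particular, no ideal attains the supremum here, although it exceeds one. Conditions under which it is attained are given in \cite[\S 1.11]{CL26}. We do not classify all lim-stable surface singularities: the case of a reducible exceptional curve is addressed only through the bounds in Theorem~\ref{answer}(c).

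\smallskip

The difficulty in Theorem~\ref{formula} is the upper bound. An ideal of $R[[T_1, \ldots, T_n]]$ gives a family of divisors on an arbitrarily complicated resolution. Their colengths involve rounding while their multiplicities do not, and the required inequality can fail for individual members of the family. We handle this with the device by which Tucker \cite{Tuc08}, extending \cite{LW03}, realized integrally closed ideals on log terminal surfaces as multiplier ideals. One passes to an antinef closure and then compares coefficients in the relative numerical decomposition. In our situation a single coefficient bounds the multiplicity from above and the colength from below, and it varies concavely in the family.

Several other ideas are borrowed. The function $\tau$ of Section~\ref{choosing} is, up to sign, a local version of the concave transform of \cite{BC11}, on an Okounkov body described as in \cite[\S 6]{LM09}. The reduction to multigraded ideals, the use of linear interpolation, and the appeal to Clifford's theorem go back to \cite{Mum77}. Exponential weights were used in \cite{MS25} to obtain the bound $16$; the improvement comes from allowing a nonlinear exponent.

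Section 2 collects what we need about antinef divisors. Theorem~\ref{formula} is proved in Section 3, and the other two theorems are deduced in Section 4.

\section{Background}

\subsection{Relative Numerical Decomposition}
In this section $R$ has type $(\gamma,e)$. Let $f \colon Y \to X = \Spec R$ be the resolution in the definition, $C$ its exceptional curve, and $L = \O_C(-C)$. Since $\deg L \geq 2\gamma+1$, we have $H^1(C,L^k) = 0$ for $k \geq 1$. By the theorem on formal functions, $H^1(Y, \O_Y(-kC)) = 0$ for $k \geq 1$. The filtration $f_*\O_Y(-kC)$ of $R$ therefore has associated graded ring $\bigoplus_k H^0(C,L^k)$, which is generated in degree one \cite{Mum70}. As the filtration defines the $\m$-adic topology, it is the $\m$-adic filtration. Writing $h_k = \ell(\m^k/\m^{k+1})$, we obtain
\begin{equation}
\label{hilbert}
\m^k = \{ s \in R : \ord_C s \geq k \}, \qquad h_0 = 1, \qquad h_k = ek + 1 - \gamma \quad (k \geq 1).
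\end{equation}
In particular, $R$ has multiplicity $e$.

\smallskip

Let $\pi \colon Z \to Y$ be any sequence of blowups of points lying over $\m$, and set $\sigma = f \circ \pi$. Denote the $\sigma$-exceptional curves by $E_1, \ldots, E_u$, where $E = E_1$ is the strict transform of $C$. By a \emph{divisor} we mean a real linear combination of these curves. A divisor $G$ is \emph{antinef} if $G \cdot E_i \leq 0$ for all $i$. The intersection form is negative definite, so there are divisors $\cE_i$ with $\cE_i \cdot E_i = -1$ and $\cE_i \cdot E_j = 0$ for $j \neq i$. They are effective, and every divisor has the relative numerical decomposition
\begin{equation}
\label{decomp}
G = \sum_i (-G \cdot E_i)\, \cE_i
\end{equation}
of \cite[\S 2.1]{Tuc08}. Hence antinef divisors are effective.

The divisor $H = \pi^*C$ equals $e\cE_1$. All of its coefficients are positive, $\ord_E H = 1$, and $H^2 = -e$. Comparing coefficients of $E$ in \eqref{decomp} gives
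\begin{equation}
\label{degree}
0 \leq -G \cdot E \leq e \ord_E G \qquad \text{for $G$ antinef.}
\end{equation}
If $G \leq G'$ are both antinef, then
\begin{equation}
\label{monotone}
-G^2 \leq -G \cdot G' \leq -G'^2.
\end{equation}
Finally, if $I\O_Z = \O_Z(-G)$ for an $\m$-primary ideal $I$, then $G$ is antinef and $\mult(I) = -G^2$. This remains true for $I = R$ if we set $\mult(R) = 0$ for the unit ideal.

\subsection{Antinef Closures}
Distinct exceptional curves meet nonnegatively, so the coefficientwise infimum of a nonempty set of antinef divisors is antinef. Thus there is a least antinef divisor above any given divisor, its \emph{real antinef closure}. Likewise, above an integral divisor $D$ there is a least integral antinef divisor $D^\sim$. It satisfies
\begin{equation}
\label{unloading}
\sigma_*\O_Z(-D) = \sigma_*\O_Z(-D^\sim)
\end{equation}
by \cite[Lemma 1.2]{LW03} or \cite[Lemma 2.1]{Tuc08}.

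\smallskip

Let $F$ be antinef and $z \geq \ord_E F$. Write $F_z$ for the real antinef closure of $F + (z - \ord_E F)E$. Since $F + (z - \ord_E F)H$ is antinef, we have $\ord_E F_z = z$. The quantity we shall follow is the coefficient of $\cE_1$ in the decomposition \eqref{decomp} of $F_z$, namely
\[
\delta(F,z) = -F_z \cdot E.
\]

\begin{lemma}
\label{concave}
Let $F$, $F'$, $F''$ be antinef, $z \geq \ord_E F$, and $z' \geq \ord_E F'$.
\begin{enumerate}[(a.)]
\item If $G \geq F$ is antinef and $\ord_E G = z$, then $-G \cdot E \leq \delta(F,z)$.
\item We have $0 \leq \delta(F,z) \leq ez$, and $\delta(F,z) = ez$ whenever $zH \geq F$.
\item If $0 \leq \lambda \leq 1$ and $F'' \leq \lambda F + (1-\lambda)F'$, then
\[
\delta(F'', \lambda z + (1-\lambda)z') \geq \lambda\, \delta(F,z) + (1-\lambda)\, \delta(F',z').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the divisor $G - F_z$ is effective and does not contain $E$, so it meets $E$ nonnegatively. Part (b) follows from \eqref{degree} and from (a) with $G = zH$. For (c), apply (a) to $F''$ and $G = \lambda F_z + (1-\lambda)F'_{z'}$.
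\end{proof}

\subsection{Self-Intersections and Global Sections}
For $F$ antinef, put $\a(F) = \sigma_*\O_Z(-\lceil F \rceil) \subseteq R$. Let $W_k(F)$ be the image of $\a(F) \cap \m^k$ in $\m^k/\m^{k+1}$, so that
\begin{equation}
\label{rows}
\ell(R/\a(F)) = \sum_{k \geq 0} \big( h_k - \dim W_k(F) \big).
\end{equation}
The next lemma shows that $\delta$ controls both $-F^2$ and this colength.

\begin{lemma}
\label{control}
Let $F$ be antinef and $z_0 = \ord_E F$.
\begin{enumerate}[(a.)]
\item With the convention $\delta(F,z) = 0$ for $z < z_0$, we have
\[
-\frac{F^2}{2} \leq \int_0^\infty \big( ez - \delta(F,z) \big) \, dz.
\]
\item If $k \geq 1$ and $\dim W_k(F) > j \geq 0$, then $k \geq z_0$ and $\delta(F,k) \geq ek \cdot j/(h_k - 1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $z_0 \leq z < z'$. The divisor $F_{z'} - F_z$ is effective, with coefficient $z' - z$ along $E$. Since $F_z + F_{z'}$ is antinef,
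\[
F_z^2 - F_{z'}^2 = -(F_z + F_{z'}) \cdot (F_{z'} - F_z) \geq (z' - z)\big( \delta(F,z) + \delta(F,z') \big).
\]
Choose $z_1$ with $z_1H \geq F$. On $[z_0,z_1]$ the function $\delta(F,\cdot)$ is bounded and concave, hence Riemann integrable. Summing over finer and finer subdivisions, and using $F_{z_0} = F$, gives
\[
F^2 - F_{z_1}^2 \geq 2\int_{z_0}^{z_1} \delta(F,z)\,dz.
\]
Also $F_{z_1} \leq z_1H$, so $-F_{z_1}^2 \leq ez_1^2$ by \eqref{monotone}. This proves (a).

For (b), let $D$ be the coefficientwise maximum of $\lceil F \rceil$ and $kE$, and let $G = D^\sim$. By \eqref{hilbert} and \eqref{unloading}, we have $\a(F) \cap \m^k = \sigma_*\O_Z(-G)$. This ideal contains an element of order exactly $k$ along $E$. Hence $\ord_E G = k \geq z_0$, and restriction embeds $W_k(F)$ in $H^0(E, \O_E(-G))$. By Riemann--Roch and Clifford's theorem, a line bundle on $E$ with $j+1$ independent sections has degree at least $\min\{j + \gamma, 2j\}$. Lemma~\ref{concave}(a) now gives
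\[
\delta(F,k) \geq -G \cdot E \geq \min\{j+\gamma, 2j\} \geq \frac{ek \cdot j}{ek - \gamma}.
\]
The last step uses $j \leq h_k - 1 = ek - \gamma$ and $ek \geq 2\gamma$.
\end{proof}

\section{Main Theorem}

\subsection{The Lower Bound}
Fix $n \geq 1$ and put $S = R[[T_1, \ldots, T_n]]$. For $x \in \R^n_{\geq 0}$, let $|x|$ be the sum of the coordinates. We state the easier half of Theorem~\ref{formula} in the generality needed later.

\begin{lemma}
\label{lower}
Let $(R,\m)$ be any Noetherian local ring of dimension two and multiplicity $e$, and let $h_k = \ell(\m^k/\m^{k+1})$. Then every test function $g$ satisfies
\[
c_n(R) \geq \frac{e\int_0^\infty z\,g(z)^n\,dz}{\sum_{k \geq 0} h_k\, g(k)^n}.
\]
\end{lemma}

\begin{proof}
For $N > 0$, let $I \subseteq S$ be the sum of the ideals $\m^kT^\alpha S$ with $|\alpha| \geq Ng(k)$. It is primary to the maximal ideal. Since $g$ is nonincreasing,
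\[
\ell(S/I) = \sum_k h_k \cdot \#\{\alpha \in \N^n : |\alpha| < Ng(k)\} = \frac{N^n}{n!}\sum_k h_k\,g(k)^n + o(N^n).
\]
By convexity, $I^q$ is contained in the sum of the ideals $\m^kT^\alpha S$ with $|\alpha| \geq qNg(k/q)$. For $t \geq 0$, there are at least $t^n/n!$ elements $\alpha \in \N^n$ with $|\alpha| < t$. Therefore
\[
\ell(S/I^q) \geq \frac{(qN)^n}{n!}\sum_k h_k\,g(k/q)^n.
\]
As $h_k = ek + O(1)$, dividing by $q^{n+2}$ and letting $q \to \infty$ gives
\[
\frac{\mult(I)}{(n+2)!} \geq \frac{N^n}{n!}\, e\int_0^\infty z\,g(z)^n\,dz.
\]
Now let $N \to \infty$.
\end{proof}

\subsection{Choosing $g$}
\label{choosing}
For the rest of this section $R$ has type $(\gamma,e)$, and $\Lambda = \Lambda_n(\gamma,e)$. By \eqref{hilbert} and Lemma~\ref{lower}, we have $c_n(R) \geq \Lambda$. Toward the opposite inequality, we attach a test function to a one-parameter family of divisors.

\begin{lemma}
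\label{family}
Let $F(t)$, $t \geq 0$, be antinef divisors on $Z$. Suppose that each coefficient of $F(t)$ is a convex nonincreasing function of $t$, and that $F(t) = 0$ for $t \gg 0$. Then
\[
\int_0^\infty -\frac{F(t)^2}{2}\; nt^{n-1}\,dt \ \leq\ \Lambda \int_0^\infty \ell\big(R/\a(F(t))\big)\; nt^{n-1}\,dt.
\]
\end{lemma}

\begin{proof}
Given $z \geq 0$ and $0 \leq \theta \leq 1$, call $t \geq 0$ \emph{admissible} for $(z,\theta)$ if
\[
z \geq \ord_E F(t) \qquad \text{and} \qquad \delta(F(t),z) \geq \theta ez.
\]
Let $\tau(z,\theta)$ be the infimum of the admissible $t$. By Lemma~\ref{concave}(b), any $t$ with $F(t) = 0$ is admissible, so $\tau$ is bounded. For the same reason, $\tau(z,\theta) = 0$ once $zH \geq F(0)$.

By Lemma~\ref{concave}(c), the function $\delta(F(t),z)$ is concave on the convex set $\{(t,z) : z \geq \ord_E F(t)\}$ and is nondecreasing in $t$. It follows that every $t > \tau(z,\theta)$ is admissible, and that $\tau$ is convex in each of its two variables separately. Define
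\[
g(z) = \left( \int_0^1 \tau(z,\theta)^n \, d\theta \right)^{1/n}.
\]
Minkowski's inequality shows that $g$ is convex. So $g$ is either zero or a test function.

\smallskip

We first bound the left side. For fixed $t$ and $z > 0$, the set of $\theta$ for which $t$ is not admissible has measure $1 - \delta(F(t),z)/(ez)$, with the convention of Lemma~\ref{control}(a). That lemma and Fubini's theorem give
\begin{equation}
\label{left}
\int_0^\infty -\frac{F(t)^2}{2}\, nt^{n-1}\,dt \leq \int_0^\infty ez \int_0^1 \tau(z,\theta)^n\,d\theta\,dz = e\int_0^\infty z\,g(z)^n\,dz.
\end{equation}

For the right side, fix $k \geq 1$ and put $N = h_k - 1 \geq 1$. If $0 \leq j \leq N$ and $t < \tau(k, j/N)$, then $\dim W_k(F(t)) \leq j$ by Lemma~\ref{control}(b). Since $h_k - \dim W_k$ is the number of $j \in \{0, \ldots, N\}$ with $\dim W_k \leq j$, we get
\[
\int_0^\infty \big(h_k - \dim W_k(F(t))\big)\, nt^{n-1}\,dt \geq \sum_{j=0}^N \tau(k,j/N)^n.
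\]
Any convex function $\psi$ on $[0,1]$ satisfies
\[
\sum_{j=0}^N \psi(j/N) \geq N\int_0^1 \psi + \frac{\psi(0) + \psi(1)}{2} \geq (N+1)\int_0^1\psi.
\]
Taking $\psi = \tau(k,\cdot)^n$, the contribution of $k$ is at least $h_k\,g(k)^n$.

The same bound holds for $k = 0$. Indeed, $\tau(0,\theta) = g(0)$ for all $\theta$. If $t < g(0)$, then $F(t) \neq 0$, and so $W_0(F(t)) = 0$. Summing over $k$ and using \eqref{rows},
\begin{equation}
\label{right}
\int_0^\infty \ell\big(R/\a(F(t))\big)\, nt^{n-1}\,dt \geq \sum_{k \geq 0} h_k\,g(k)^n.
\end{equation}
The lemma follows from \eqref{left}, \eqref{right} and the definition of $\Lambda$.
\end{proof}

\subsection{Conclusion of Proof}
Let $I \subseteq S$ be primary to the maximal ideal. We must show that $\mult(I) \leq (n+2)!\,\Lambda\,\ell(S/I)$.

Order $\N^n$ by degree and then lexicographically. Let $\init(I)$ be the ideal generated by the lowest terms $sT^\alpha$, $s \in R$, of the elements of $I$. Then $\ell(S/\init(I)) = \ell(S/I)$. Also $\init(I)^q \subseteq \init(I^q)$ for all $q$, so $\mult(\init(I)) \geq \mult(I)$. We may therefore assume $I$ is \emph{multigraded}. This means that $I = \sum_\alpha I_\alpha T^\alpha S$ for ideals $I_\alpha \subseteq R$ with $I_\alpha \subseteq I_\beta$ whenever $\alpha \leq \beta$ coordinatewise. We then have $\ell(S/I) = \sum_\alpha \ell(R/I_\alpha)$.

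For any multigraded ideal $J$ primary to the maximal ideal,
\begin{equation}
\label{lech}
\frac{\mult(J)}{(n+2)!} \leq \sum_\beta \frac{\mult(J_\beta)}{2}.
\end{equation}
To see this, note that $(J^k)_\alpha \supseteq J_\beta^k$ for $\beta = \lfloor \alpha/k \rfloor$. Hence $\ell(S/J^k) \leq k^n\sum_\beta \ell(R/J_\beta^k)$, and we let $k \to \infty$.

\smallskip

Choose $b$ such that $I_\alpha = R$ for $|\alpha| \geq b$, and let $A = \{\alpha \in \N^n : |\alpha| \leq b\}$. Fix $q \geq 1$ and put $J = I^q$, so that $J_\beta = R$ for $|\beta| \geq qb$. Choose $Z$ on which all of the finitely many ideals $I_\alpha$ and $J_\beta$ become invertible, and write
\[
I_\alpha\O_Z = \O_Z(-D_\alpha), \qquad J_\beta\O_Z = \O_Z(-G_\beta).
\]
For $x \in \R^n_{\geq 0}$, define $F(x)$ to be the coefficientwise infimum of the divisors
\begin{equation}
\label{envelope}
\sum_{\alpha \in A} \lambda_\alpha D_\alpha, \qquad \text{where } \lambda_\alpha \geq 0, \quad \sum_\alpha \lambda_\alpha = 1, \quad \sum_\alpha \lambda_\alpha \alpha \leq x.
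\end{equation}
Then $F(x)$ is antinef. Its coefficients are convex in $x$ and nonincreasing in each coordinate. Moreover $F(x) \leq D_{\lfloor x \rfloor} \leq D_0$, so $F(x) = 0$ for $|x| \gg 0$ and $\a(F(x)) \supseteq I_{\lfloor x \rfloor}$.

Apply Lemma~\ref{family} along each ray $x = t\omega$ with $|\omega| = 1$, and integrate over $\omega$. The result is
\begin{equation}
\label{polar}
\int_{\R^n_{\geq 0}} -\frac{F(x)^2}{2}\,dx \leq \Lambda\int_{\R^n_{\geq 0}} \ell\big(R/\a(F(x))\big)\,dx \leq \Lambda\,\ell(S/I).
\end{equation}

It remains to compare the first integral with $\mult(I)$. Suppose $(\lambda_\alpha)$ satisfies the conditions in \eqref{envelope} for $x = \beta/q$. Then
\[
J_\beta \supseteq I_0^{\,p}\prod_{\alpha \in A} I_\alpha^{\lfloor q\lambda_\alpha \rfloor}, \qquad \text{where } p = q - \sum_\alpha \lfloor q\lambda_\alpha \rfloor \leq \#A.
\]
Taking the infimum over $(\lambda_\alpha)$ gives $G_\beta \leq qF(\beta/q) + (\#A)D_0$. By \eqref{monotone},
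\[
\mult(J_\beta) = -G_\beta^2 \leq -q^2F(\beta/q)^2 + O(q).
\]
Here and below, the implied constants depend only on $n$, $b$ and $-D_0^2 = \mult(I_0)$. In particular, they do not depend on $q$ or $Z$.

The function $-F(x)^2$ is nonincreasing in each coordinate and is bounded by $\mult(I_0)$. If all coordinates of $\beta$ are positive, its value at $\beta/q$ is at most its average over the cube of side $1/q$ with top corner $\beta/q$. Only $O(q^{n-1})$ other $\beta$ satisfy $|\beta| < qb$. So \eqref{lech} and \eqref{polar} give
\[
\frac{\mult(I)}{(n+2)!} = \frac{\mult(J)}{q^{n+2}(n+2)!} \leq \int_{\R^n_{\geq 0}} -\frac{F(x)^2}{2}\,dx + O(1/q) \leq \Lambda\,\ell(S/I) + O(1/q).
\]
Letting $q \to \infty$ proves Theorem~\ref{formula}. \qed

\section{Consequences}

We make two remarks for repeated use. First, $\Lambda_n(0,e) \leq 1$ if and only if every test function satisfies
\begin{equation}
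\label{criterion}
e\left( \int_0^\infty z\,g(z)^n\,dz - \sum_{k \geq 1} k\,g(k)^n \right) \leq \sum_{k \geq 0} g(k)^n.
\end{equation}
If this holds for one value of $e$, it holds for all smaller values. Second, a test function lies below its linear interpolation at the integers. For $n = 1$, integrating the interpolation gives
\begin{equation}
\label{linear}
\int_0^\infty z\,g(z)\,dz \leq \frac{g(0)}{6} + \sum_{k \geq 1} k\,g(k).
\end{equation}
For $n = 2$ and $b_k = g(k)$, it gives
\begin{equation}
\label{quadratic}
\int_0^\infty z\,g(z)^2\,dz \leq \frac{b_0^2}{6} + \sum_{k \geq 1} kb_k^2 - \frac{1}{12}\sum_{k \geq 0}(2k+1)(b_k - b_{k+1})^2.
\end{equation}
Equality holds in both when $g$ is linear between consecutive integers.

\subsection{Failure of Localization}
We prove Theorem~\ref{answer}(a). Let $B = V_e[T]_{(\m,T)}$. Comparing completions, we have $c_1(B) = c_2(V_e) = \Lambda_2(0,e)$. By \eqref{quadratic}, condition \eqref{criterion} for $n = 2$ holds if and only if
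\[
\Psi = \sum_{k \geq 0} b_k^2 - \frac{e}{6}b_0^2 + \frac{e}{12}\sum_{k \geq 0}(2k+1)(b_k - b_{k+1})^2
\]
is nonnegative for all test functions.

Let $e = 9$. Two applications of the inequality $px^2 + qy^2 \geq \frac{pq}{p+q}(x+y)^2$ give
\begin{align*}
\Psi &\geq -\tfrac12 b_0^2 + \tfrac34(b_0 - b_1)^2 + b_1^2 + \tfrac94(b_1 - b_2)^2 + b_2^2 \\
&\geq -\tfrac12 b_0^2 + \tfrac34(b_0 - b_1)^2 + \tfrac{22}{13}b_1^2 \ \geq\ \big(\tfrac{66}{127} - \tfrac12\big)b_0^2 \ \geq\ 0.
\end{align*}
For $e = 10$, the convex sequence $(b_k) = (12,3,1,0,0,\ldots)$ gives $\Psi = 154 - 240 + \frac56 \cdot 98 < 0$. Thus $B$ is semistable exactly when $e \leq 9$.

The localization $B_{\m B} = V_e[T]_{\m V_e[T]}$ has dimension two and multiplicity $e$. Testing the maximal ideal of $B_{\m B}[[T_1]]$ shows that $c_1(B_{\m B}) \geq e/3!$, which exceeds one for $e \geq 7$. \qed

\subsection{The Bounds Fourteen and Six}
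We need one upper estimate for $\Lambda_n$ and two lower estimates.

\begin{lemma}
\label{fourteen}
If $e \leq 14$, then $\Lambda_n(0,e) \leq 1$ for $n \gg 0$.
\end{lemma}

\begin{proof}
Let $g$ be a test function and $b_k = g(k)$. For $\rho > 0$ and $0 \leq u \leq 1$, convexity of $g$ and Jensen's inequality give
\[
g(k+u)^n \leq \big((1-u)b_k + ub_{k+1}\big)^n \leq (1 - u + u\rho)^{n-1}\big((1-u)b_k^n + u\rho^{1-n}b_{k+1}^n\big).
\]
Take $\rho = \exp(-s_k/n)$, with $s_k \geq 0$ to be chosen. Multiplying by $k+u$ and integrating, we find
\[
\int_k^{k+1} z\,g(z)^n\,dz \leq A_{k,n}\,b_k^n + B_{k,n}\,b_{k+1}^n,
\]
with constants independent of $g$. If $s_k = 0$, then $A_{k,n} = \frac k2 + \frac16$ and $B_{k,n} = \frac k2 + \frac13$ for all $n$. If $s = s_k > 0$, then as $n \to \infty$ the constants tend to
\begin{align*}
A_k &= \int_0^1 (k+u)(1-u)\exp(-su)\,du = k\,\frac{s - 1 + \exp(-s)}{s^2} + \frac{s - 2 + (s+2)\exp(-s)}{s^3}, \\
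B_k &= \int_0^1 (k+u)\,u\exp(s - su)\,du = k\,\frac{\exp(s) - 1 - s}{s^2} + \frac{2\exp(s) - 2 - 2s - s^2}{s^3}.
\end{align*}
Choose $s_0, \ldots, s_8$ as in the table, and $s_k = 0$ for $k \geq 9$. The last three columns are upper bounds, and $B_{-1} = 0$.
\[
\begin{array}{c|c|c|c|c}
k & s_k & A_k & B_k & B_{k-1} + A_k - k \\ \hline
0 & 1.90 & 0.0705 & 0.5777 & 0.0705 \\
1 & 0.90 & 0.4870 & 1.1151 & 0.0647 \\
2 & 0.60 & 0.9514 & 1.6240 & 0.0665 \\
3 & 0.42 & 1.4461 & 2.1056 & 0.0701 \\
4 & 0.30 & 1.9580 & 2.5759 & 0.0636 \\
5 & 0.20 & 2.4924 & 3.0261 & 0.0683 \\
6 & 0.12 & 3.0406 & 3.4673 & 0.0667 \\
7 & 0.06 & 3.5928 & 3.9095 & 0.0601 \\
8 & 0.01 & 4.1526 & 4.3476 & 0.0621 \\
9 & 0    & 4.6667 & 4.8334 & 0.0143
\end{array}
\]
Every entry of the last column is less than $1/14 = 0.0714\ldots$. For $k \geq 10$ we have $B_{k-1,n} + A_{k,n} = k$ for all $n$. Hence, for $n \gg 0$, every test function satisfies
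\[
\int_0^\infty z\,g(z)^n\,dz \leq \sum_{k \geq 0}\Big(k + \frac1{14}\Big)b_k^n.
\]
This is \eqref{criterion} for $e = 14$.
\end{proof}

\begin{lemma}
\label{unstable}
We have $\liminf_n \Lambda_n(0,e) > 1$ for $e \geq 15$, and $\liminf_n \Lambda_n(1,e) > 1$ for $e \geq 7$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a concave increasing function on $[0,\infty)$ with $\varphi(0) = 0$ and at least linear growth, and put $w = \exp(-\varphi)$. Then $g_n = \max\{0, 1 - \varphi/n\}$ is a test function. We have $g_n^n \leq w$, and $g_n^n \to w$ pointwise. By dominated convergence, it suffices in each case to find $\varphi$ with
\begin{equation}
\label{goal}
e\left( \int_0^\infty z\,w(z)\,dz - \sum_{k \geq 1} k\,w(k) \right) > 1 + (1-\gamma)\sum_{k \geq 1} w(k).
\end{equation}

For $\gamma = 0$, take $\varphi(z) = \min\{2z,\ 1+z,\ 2 + z/2\}$. With $x = \exp(-1/2)$, we compute
\begin{gather*}
\int_0^\infty z\,w(z)\,dz = \frac14 + \frac54x^4 + 5x^6 > 0.6681, \\
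\sum_{k \geq 1} k\,w(k) = x^4 + \frac{x^6(2-x)}{(1-x)^2} < 0.5835, \qquad
\sum_{k \geq 0} w(k) = 1 + x^4 + \frac{x^6}{1-x} < 1.2619.
\end{gather*}
Since $15 \cdot 0.0846 = 1.269$, inequality \eqref{goal} holds for $e \geq 15$.

\smallskip

For $\gamma = 1$, let $a_k = (k+1)^{-\epsilon}\rho^k$ with $\epsilon > 0$ and $0 < \rho < 1$. Let $\varphi$ be the linear interpolation of the concave sequence $-2\log a_k$. For $a, b > 0$ and $0 \leq u \leq 1$, the inequality of arithmetic and geometric means gives
\[
a^{2-2u}b^{2u} + ua^2 + (1-u)b^2 \geq a^{2-2u}b^{2u} + a^{2u}b^{2-2u} \geq 2ab.
\]
Applied to $a_k$ and $a_{k+1}$, this says
\[
w(k+u) \geq (1-u)a_k^2 + ua_{k+1}^2 - (a_k - a_{k+1})^2.
\]
Multiplying by $k+u$, integrating and summing, we obtain
\[
\int_0^\infty z\,w(z)\,dz - \sum_{k \geq 1} k\,w(k) \geq \frac16 - \mathcal{D}, \qquad \text{where } \mathcal{D} = \sum_{k \geq 0}(k+1)(a_k - a_{k+1})^2.
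\]
Now $0 \leq a_k - a_{k+1} \leq \epsilon(k+1)^{-1-\epsilon} + (1-\rho)\rho^k(k+1)^{-\epsilon}$, and so
\[
\mathcal{D} \leq 2\epsilon^2\sum_{k \geq 0}(k+1)^{-1-2\epsilon} + 2(1-\rho)^2\sum_{k \geq 0}(k+1)^{1-2\epsilon}\rho^{2k}.
\]
The first term is at most $2\epsilon^2 + \epsilon$. For fixed $\epsilon$, the second tends to zero as $\rho \to 1$, because $(1-\rho)^2\sum_k (k+1)\rho^{2k} \leq 1$ and $(k+1)^{-2\epsilon} \to 0$. Thus $\mathcal{D}$ can be made arbitrarily small, and \eqref{goal} holds whenever $e > 6$.
\end{proof}

Theorem~\ref{answer}(b) follows from these two lemmas and Theorem~\ref{formula}.

\smallskip

For part (c), let $R$ be Cohen--Macaulay of dimension two, with multiplicity $e$ and embedding dimension $v$. We claim that for all $k \geq 0$,
\begin{equation}
\label{samuel}
\ell(R/\m^{k+1}) \leq e\binom{k+1}{2} + k + 1, \qquad \text{and} \qquad \ell(R/\m^{k+1}) \leq e\binom{k+1}{2} + 1 \quad \text{if } v \leq e.
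\end{equation}
In checking this we may assume the residue field is infinite. Let $Q$ be a minimal reduction of $\m$. It is generated by a regular sequence of length two, which is part of a minimal generating set of $\m$. So $\ell(R/Q^k) = e\binom{k+1}{2}$, and $Q^k$ has $k+1$ generators. The first inequality follows from $\m^{k+1} \supseteq \m Q^k$.

For the second, we may take $k \geq 1$. The ideal $\m Q^{k-1}$ is generated by $k + 1 + k(v-2)$ elements. If $v \leq e$, we get
\[
\ell(R/\m^{k+1}) \leq \ell(R/\m^2Q^{k-1}) \leq e\binom k2 + k + (k+1) + k(e-2) = e\binom{k+1}{2} + 1.
\]

The denominator in Lemma~\ref{lower} equals $\sum_k \ell(R/\m^{k+1})\big(g(k)^n - g(k+1)^n\big)$, and these differences are nonnegative. Thus \eqref{samuel} gives $c_n(R) \geq \Lambda_n(0,e)$, and also $c_n(R) \geq \Lambda_n(1,e)$ if $v \leq e$. By Lemma~\ref{unstable}, a lim-stable $R$ has $e \leq 14$, and has $e \leq 6$ if $v \leq e$.

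If $v > e$, then $R/Q$ has length $e$ and embedding dimension at least $e - 1$. Its maximal ideal therefore has square zero, so $R$ can be Gorenstein only when $e \leq 2$. This proves the bound in the Gorenstein case.

The first bound is attained by $V_{14}$. The second is attained by a simple elliptic singularity of degree $6$. This is Gorenstein with $v = 6$, and it is semistable by Theorem~\ref{formula} and \eqref{linear}. The proof of Theorem~\ref{answer} is complete. \qed

\subsection{A Transcendental Constant}
We prove Theorem~\ref{transcendental}. As $r \to 0$, the two sides of \eqref{root} tend to $1$ and $1 - 2/e$. As $r \to 1$, they tend to $0$ and $2 - 12/e > 0$. So a solution $r \in (0,1)$ exists. Fix one and put $\kappa = (r + 4 + r^{-1})/6$. We will show that $\Lambda_2(1,e) = \kappa$. Since $\kappa$ determines $r$, this also proves uniqueness.

On $0 < x < r$, let
\[
y = \sqrt{x(r-x)(r^{-1}-x)} = \sqrt{x^3 - (6\kappa - 4)x^2 + x}, \qquad a_k = \int_0^r \frac{x^k\,dx}{y}.
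\]
The sequence $(a_k)$ is positive, decreasing and convex, and $a_k \leq a_0r^k$. For $k \geq 1$, the function $x^{k-1}y$ vanishes at both endpoints, and integrating its derivative gives
\begin{equation}
\label{recurrence}
(2k+1)a_{k+1} + (2k-1)a_{k-1} = (12\kappa - 8)\,k\,a_k.
\end{equation}
The substitution $x = r\sin^2\theta$ gives $a_0 = 2\sqrt r\,\KK(r)$ and $a_1 = 2\sqrt r\,(\KK(r) - \EE(r))/r$. Hence \eqref{root} is equivalent to
\begin{equation}
\label{boundary}
\frac{a_1}{a_0} = \frac{12\kappa}{e} - 1.
\end{equation}

Let $g$ be a test function and $b_k = g(k)$. By \eqref{quadratic},
\begin{align*}
\frac{12}{e}&\left( \kappa\Big(b_0^2 + e\sum_{k \geq 1} kb_k^2\Big) - e\int_0^\infty z\,g(z)^2\,dz \right) \\
&\geq \Big(\frac{12\kappa}{e} - 2\Big)b_0^2 + 12(\kappa - 1)\sum_{k \geq 1} kb_k^2 + \sum_{k \geq 0}(2k+1)(b_k - b_{k+1})^2 \\
&= \sum_{k \geq 0}(2k+1)\,a_ka_{k+1}\left(\frac{b_k}{a_k} - \frac{b_{k+1}}{a_{k+1}}\right)^2.
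\end{align*}
To verify the equality, compare the coefficients of $b_0^2$ using \eqref{boundary}, and those of $b_k^2$ for $k \geq 1$ using \eqref{recurrence}. The cross terms agree. The last sum is nonnegative, so $\Lambda_2(1,e) \leq \kappa$.

Now let $g$ be the linear interpolation of $(a_k)$. It does not have bounded support, but all of the sums above converge absolutely. The inequality becomes an equality and the last sum vanishes, so the quotient in the definition of $\Lambda_2(1,e)$ equals $\kappa$ for this $g$. The test functions $\max\{0, g - \epsilon\}$ increase to $g$ as $\epsilon \to 0$. Hence $\Lambda_2(1,e) \geq \kappa$, and Theorem~\ref{formula} gives $c_2(R) = \kappa$.

Finally, we use Schneider's theorem \cite{Sch37}: on an elliptic curve defined over $\overline{\mathbb{Q}}$, a nonzero period and the corresponding quasi-period are linearly independent over $\overline{\mathbb{Q}}$. In particular, $\EE(r)/\KK(r)$ is transcendental for every algebraic $r \in (0,1)$. If $\kappa$ were algebraic, then $r$ would be algebraic, and \eqref{root} would make $\EE(r)/\KK(r)$ algebraic. So $\kappa$ is transcendental. \qed

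\end{document}
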